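\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}[rema]{Definition}
\theoremstyle{plain}
\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{conj}[rema]{Conjecture}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}

\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Av}{\mathbb E}

\begin{document}

\title{Twenty Monomials and the Factorial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL$ be the linear map which sends $U_1^{\ell_1}\cdots U_n^{\ell_n}$ to $\ell_1!\cdots\ell_n!$. The Factorial Conjecture says that a nonzero polynomial $f$ has a nonzero moment $\cL(f^m)$. Its strong form says that such a moment occurs with $m$ at most the number of monomials of $f$. We prove that no function of the number of monomials gives such a bound: for every $M$ there is a nonzero polynomial with at most twenty monomials whose first $M$ moments vanish. In fact these $M$ moments, divided by those of a suitable monomial, can be arbitrary rational numbers. The proof combines Long's counterexample to the Mathieu Conjecture with two theorems of Ter\"av\"ainen on multiplicative functions.
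\end{abstract}

\maketitle

\section{Introduction}

Zhao's Image Conjecture (\cite{Z}) was proposed as a route to the Jacobian Conjecture. In studying it, van den Essen, Wright and Zhao (\cite{EWZ}) came upon the following map and the following problem.

\begin{defi}
For variables $U_1,\ldots,U_n$, let $\cL:\C[U_1,\ldots,U_n]\to\C$ be the linear map with $\cL(U_1^{\ell_1}\cdots U_n^{\ell_n})=\ell_1!\cdots\ell_n!$. The numbers $\cL(f^m)$, $m\ge1$, are the {\it moments} of $f$.
\end{defi}

\begin{conj}[Factorial Conjecture; \cite{EWZ}, Conjecture 4.2]\label{FC}
A polynomial all of whose moments vanish is zero.
\end{conj}

The Jacobian Conjecture has since been disproved in dimensions three and higher by Alp\"oge (see \cite{Gao}), and the Image Conjecture fell with it. Small counterexamples to related conjectures were then found by Long (\cite{Long}) and Dvorsky (\cite{Dv}). None of these examples contradicts Conjecture \ref{FC}.

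If the monomials of $f$ are fixed, finitely many moments decide whether all moments vanish, by Hilbert's basis theorem. How many are needed? The proofs in \cite{EWZ} which use large primes give no bound. But it is also shown there that two moments suffice for a sum of two monomials, whatever the exponents and the number of variables (Proposition 4.3), and that $n$ moments suffice for a linear form in $n$ variables (Remark 4.12). Edo and van den Essen (\cite{EE}) conjectured that the number of monomials is always enough, and showed that this would imply Furter's Rigidity Conjecture (\cite{Fu}).

We show that the number of monomials gives no bound at all. With twenty monomials one can already prescribe any finite number of moments, up to a positive normalization (Theorem \ref{main}). This neither proves nor disproves Conjecture \ref{FC}, since our polynomial depends on the number of moments prescribed. It does show that no argument can prove that conjecture by examining a number of moments which depends only on the number of terms.

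The construction is given in Section \ref{SFCsec}. It needs ratios of factorials with prescribed values at finitely many points. These are produced in Section \ref{ratios}, from a fact about values of linear forms which is proved in Section \ref{forms}.

We write $\N=\{0,1,2,\ldots\}$, and $\Q_+$ for the multiplicative group of positive rationals. We use the same letter $\cL$ for every set of variables. Note that $\cL$ is invariant under permutations of the variables, and that $\cL(fg)=\cL(f)\cL(g)$ if $f$ and $g$ have no variable in common. Congruences between rational numbers are meant as follows.

\begin{defi}
For $r\in\Q^*$ and a positive integer $d$, we write $r\equiv1\bmod d$ if $v_p(r-1)\ge v_p(d)$ for each prime $p$ dividing $d$. These $r$ form a subgroup of $\Q^*$. For $d=1$ there is no condition.
\end{defi}

\section{The Strong Factorial Conjecture}\label{SFCsec}

The conjecture of \cite{EE} reads:

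\begin{conj}[Strong Factorial Conjecture]\label{SFC}
If $f\ne0$ has $N$ monomials, then no $N$ consecutive moments of $f$ are all zero.
\end{conj}

Our main result is the following.

\begin{theo}\label{main}
Let $M\ge1$ and let $q_1,\ldots,q_M$ be any rational numbers. Then for some $n$ there are a nonzero polynomial $f\in\C[U_1,\ldots,U_n]$ with at most twenty monomials, and a monomial $h$, such that
$$\cL(f^m)=q_m\,\cL(h^m)\qquad\text{for }1\le m\le M\,.$$
\end{theo}

Here $h$ has coefficient $1$, so $\cL(h^m)>0$. Hence we have:

\begin{corol}\label{zeros}
For every $M$ and every subset $S\subset\{1,\ldots,M\}$ there is a nonzero polynomial $f$ with at most twenty monomials such that, for $1\le m\le M$, we have $\cL(f^m)=0$ if and only if $m\in S$. In particular Conjecture \ref{SFC} is false, and it remains false if ``$N$ consecutive moments'' is replaced by ``the first $\beta(N)$ moments'', for any function $\beta$.
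\end{corol}

If $X=\prod_iZ_i^{u_i}$ and $Y=\prod_iZ_i^{v_i}$ are monomials in variables $Z_i$, then
\begin{equation}\label{weight}
\cL(X^aY^b)=\prod_i(u_ia+v_ib)!\,.
\end{equation}
Thus two monomials can carry arbitrarily many integer parameters. We will solve our equations with these parameters instead of with coefficients. This leads to the following group.

\begin{defi}
For a finite set $K\subset\N^2-\{(0,0)\}$, let $\Gamma_K$ be the multiplicative group of functions $K\to\Q_+$ generated by the functions $(a,b)\mapsto(ua+vb)!$, where $u,v\in\N$.
\end{defi}

The proof of the next theorem is postponed to Section \ref{ratios}.

\begin{theo}\label{interp}
Let $D$ be a positive integer divisible by $a+b$ for all $(a,b)\in K$. There is an integer $e\ge1$ such that $\Gamma_K$ contains every function $W:K\to\Q_+$ which satisfies
$$W(k)/W(k')\equiv1\bmod D^e\qquad\text{whenever $k,k'\in K$ are proportional.}$$
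\end{theo}

\begin{rema}\label{plan}
Only products of factorials occur in (\ref{weight}), not quotients. So we cannot prescribe $\cL(X^aY^b)$ itself, but we will be able to prescribe $\cL(X^aY^b)/\cL(X^bY^a)$. The plan is to write each moment as a combination of the numbers $\cL(X^aY^b)$ and to cancel the term $(a,b)$ against the term $(b,a)$. Three things must be arranged. The term with $a=b$, which has no partner, must be absent. Partners must have opposite signs. Finally, their ratios must satisfy the congruences of Theorem \ref{interp}.
\end{rema}

The first requirement is met by a homogeneous form of the identity behind Long's counterexample to the Mathieu Conjecture for $\mathrm{SU}(2)$ (\cite{Long}).

\begin{lemma}\label{long}
Let $m\ge1$. Apply $\cL$, in the variables $U_1,U_2$ only, to $(X-Y)^m(U_1X+U_2Y)^m$, and write the result as $\sum_{a+b=2m}c_{a,b}X^aY^b$. Then $c_{m,m}=0$, while $c_{a,b}\ne0$ for $a\ne b$. Moreover $c_{b,a}=(-1)^mc_{a,b}$.
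\end{lemma}

\begin{proof}
The result is
$$m!\,(X-Y)^m\sum_{j=0}^mX^jY^{m-j}=m!\,(X-Y)^{m-1}(X^{m+1}-Y^{m+1})\,.$$
The terms of $(X-Y)^{m-1}X^{m+1}$ are exactly those with $a>b$, and the terms of $(X-Y)^{m-1}Y^{m+1}$ are exactly those with $a<b$. Interchanging $X$ and $Y$ multiplies the whole expression by $(-1)^m$.
\end{proof}

For the second requirement we need a short polynomial whose moments stay in the left half plane. Let $V$ be a variable and put $\kappa=-2+2i$.

\begin{lemma}\label{negative}
Given $M$, there is an integer $s\ge1$ such that $g=V^s(V+s\kappa)$ satisfies $\operatorname{Re}\cL(g^m)<0$ for $1\le m\le M$.
\end{lemma}

\begin{proof}
We have
$$\frac{\cL(g^m)}{(sm)!\,s^m}=\sum_{j=0}^m\binom mj\kappa^{m-j}\,\frac{(sm+1)\cdots(sm+j)}{s^j}\,,$$
which tends to $(m+\kappa)^m$ as $s\to\infty$. So it suffices to see that $\operatorname{Re}\,(m+\kappa)^m<0$ for all $m\ge1$. For $m=1,2,3$ the values of $(m+\kappa)^m$ are $-1+2i$, $-4$ and $-11-2i$. For $m\ge4$ the argument is $m\arctan u$ with $u=2/(m-2)$. Since $u/(1+u)\le\arctan u\le u$, this argument lies between $2$ and $4$, hence strictly between $\pi/2$ and $3\pi/2$.
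\end{proof}

Until the end of the proof of Theorem \ref{main} we fix $M$, take $s$ and $g$ as in Lemma \ref{negative}, and set
$$K=\{(a,b)\in\N^2\mid a+b=2m\text{ for some }1\le m\le M\}\,,\qquad D=(2M)!\,.$$
We take $e$ as in Theorem \ref{interp}. For $(a,b)\in K$ the letter $m$ always denotes $(a+b)/2$.

Let $T\ge1$ be an integer, and let each of $R_1,R_2,R_3$ be a product of $T$ new variables, all $3T$ variables being distinct. Thus $\cL(R_j^a)=a!^T$. For $y=(y_1,y_2,y_3,y_4)$ put
$$P_y=V^s\big((y_1V+y_2)R_2+(y_3V+y_4)R_3-R_1\big)\,,$$
and for $(a,b)\in K$ put
$$B_{a,b}(y)=\cL(R_1^bR_2^aR_3^aP_y^m)\,.$$
This is a polynomial in $y$ with integer coefficients. It is unchanged when $(y_1,y_2)$ and $(y_3,y_4)$ are interchanged. We examine it at the two points
$$y^\infty=(1,s\kappa,1,s\bar\kappa)\,,\qquad y^0=(0,1,0,0)\,.$$
By the symmetry just noted, $B_{a,b}(y^\infty)$ is real.

\begin{lemma}\label{twopoints}
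If $T$ is large enough, then for all $(a,b)\in K$ with $a>b$:
\begin{enumerate}
\item[i)] $B_{a,b}(y^\infty)<0$ and $(-1)^mB_{b,a}(y^\infty)>0$;
\item[ii)] $B_{a,b}(y^0)\ne0$ and $B_{b,a}(y^0)/B_{a,b}(y^0)=(-1)^m(b!/a!)^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $(a,b)\in K$, expanding $P_y^m$ gives
\begin{equation}\label{expand}
B_{a,b}(y)=\sum_{i+j+l=m}\gamma_{ijl}(y)\,\big[(b+i)!\,(a+j)!\,(a+l)!\big]^T\,,
\end{equation}
where
$$\gamma_{ijl}(y)=(-1)^i\frac{m!}{i!\,j!\,l!}\,\cL\big(V^{sm}(y_1V+y_2)^j(y_3V+y_4)^l\big)$$
does not depend on $T$. With the notation $(x)_j=x(x+1)\cdots(x+j-1)$, the bracket in (\ref{expand}) equals $b!\,a!^2\,(b+1)_i(a+1)_j(a+1)_l$.

If $a>b$, then $(b+1)_i(a+1)_j(a+1)_l\le(a+1)_m$, with equality exactly when $j=m$ or $l=m$. These two terms have total coefficient $\gamma_{0m0}+\gamma_{00m}$. This equals $2\operatorname{Re}\cL(g^m)<0$ at $y^\infty$, and $(sm)!$ at $y^0$. If $a<b$, then $(b+1)_i(a+1)_j(a+1)_l\le(b+1)_m$, with equality only for $i=m$, and $\gamma_{m00}=(-1)^m(sm)!$. For large $T$ these dominant terms determine the sign of (\ref{expand}). This proves {\it i)} and the first part of {\it ii)}.

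Finally,
$$B_{a,b}(y^0)=(sm)!\,a!^T\,\cL\big(R_1^bR_2^a(R_2-R_1)^m\big)\,,$$
and the last factor is multiplied by $(-1)^m$ when $a$ and $b$ are interchanged.
\end{proof}

The point $y^\infty$ gives the right signs and the point $y^0$ gives the right congruences. We now choose $y$ close to the first in the complex topology and close to the second $p$-adically.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T$ as in Lemma \ref{twopoints}. Let $F=\Q(\sqrt{1-8D})\subset\C$. For each prime $p$ dividing $D$ the number $1-8D$ is a square in $\Q_p$, so there is an embedding $\iota_p:F\to\Q_p$. The embeddings $\alpha\mapsto\iota_p(\alpha)$ and $\alpha\mapsto\iota_p(\bar\alpha)$ define the two places of $F$ over $p$. By weak approximation there are $\alpha,\beta\in F$ such that
$$y=(\alpha,\beta,\bar\alpha,\bar\beta)$$
is as close as we wish to $y^\infty$ in $\C^4$, while $\iota_p(y)$ is as close as we wish to $y^0$ in $\Q_p^4$ for every $p$ dividing $D$. The numbers $B_{a,b}(y)$ lie in $F$ and are fixed by conjugation, so they are rational.

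Put $A_{a,b}=c_{a,b}B_{a,b}(y)$. By Lemmas \ref{long} and \ref{twopoints} we can choose $y$ so that $A_{a,b}\ne0$ for $a\ne b$, and so that for $a>b$ the rational numbers
$$\rho_{a,b}=-\frac{A_{b,a}}{A_{a,b}}\Big(\frac{a!}{b!}\Big)^T=-\frac{(-1)^mB_{b,a}(y)}{B_{a,b}(y)}\Big(\frac{a!}{b!}\Big)^T$$
satisfy
\begin{equation}\label{rho}
\rho_{a,b}>0\qquad\text{and}\qquad-\rho_{a,b}\equiv1\bmod D^e\,.
\end{equation}

Next choose $t\in\Q^*$ so small, in $\R$ and in $\Q_p$ for each $p$ dividing $D$, that the numbers
$$\lambda_{2m,0}=1-\frac{q_mt^m}{A_{0,2m}}\qquad(1\le m\le M)$$
are positive and $\equiv1\bmod D^e$. For $a>b>0$ put $\lambda_{a,b}=1$. Define $W_0:K\to\Q_+$ by
$$W_0(a,b)=\begin{cases}\lambda_{a,b}\,\rho_{a,b}&\text{if }a>b,\\ 1&\text{if }a\le b.\end{cases}$$
Proportional points of $K$ fall under the same case. By (\ref{rho}), the quotient of any two values from the same case is $\equiv1\bmod D^e$. Hence $W_0\in\Gamma_K$ by Theorem \ref{interp}. The function $W_1(a,b)=W_0(a,b)\,b!^T$ then lies in $\Gamma_K$ as well.

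Write $W_1=W'/W''$, where $W'$ and $W''$ are products of generators of $\Gamma_K$, and put $W(a,b)=W'(a,b)W''(b,a)$. Then $W$ is itself a product of generators. By (\ref{weight}) there are monomials $X,Y$ in new variables with $\cL(X^aY^b)=W(a,b)$ for all $(a,b)\in K$. For $a>b$ we have
\begin{equation}\label{ratio}
\frac{W(a,b)}{W(b,a)}=\frac{W_1(a,b)}{W_1(b,a)}=-\lambda_{a,b}\frac{A_{b,a}}{A_{a,b}}\,.
\end{equation}

With two further variables $U_1,U_2$, let
\begin{equation}\label{thef}
f=t^{-1}\,(XR_2R_3-YR_1)\,(U_1XR_2R_3+U_2YR_1)\,P_y\,.
\end{equation}
The three factors are nonzero and have at most $2$, $2$ and $5$ monomials. So $f\ne0$, and $f$ has at most twenty monomials. For $1\le m\le M$, Lemma \ref{long} gives
\begin{align*}
t^m\cL(f^m)&=\sum_{a+b=2m}c_{a,b}\,\cL\big((XR_2R_3)^a(YR_1)^bP_y^m\big)\\
&=\sum_{a+b=2m}A_{a,b}W(a,b)\\
&=\sum_{\substack{a+b=2m\\a>b}}(1-\lambda_{a,b})A_{b,a}W(b,a)\qquad\text{(by (\ref{ratio}), and since $A_{m,m}=0$)}\\
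&=q_mt^m\,W(0,2m)\,.
\end{align*}
As $W(0,2m)=\cL(Y^{2m})$, the theorem holds with $h=Y^2$.
\end{proof}

\begin{rema}
We do not claim that twenty is the least possible number of monomials; by \cite{EWZ}, Proposition 4.3, at least three are needed. Our proof gives no bound for the number of variables or for the exponents in $X$ and $Y$. In particular it says nothing about Conjecture \ref{SFC} in one or two variables, or about the special polynomials which are related to the Rigidity Conjecture in \cite{EE}.
\end{rema}

Large exponents cannot be avoided in Corollary \ref{zeros} unless the Factorial Conjecture is false. If the exponents are bounded, there is a bound which does not depend on the number of variables:

\begin{propo}\label{bounded}
For all $N,d\ge1$ there is an integer $M_0$ with the following property. Suppose $f\ne0$ has $N$ monomials, has degree at most $d$ in each variable, and satisfies $\cL(f^m)=0$ for $1\le m\le M_0$. Then some linear combination of the monomials of $f$ is a counterexample to Conjecture \ref{FC}.
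\end{propo}

\begin{proof}
The exponents of a given variable in the $N$ monomials form a vector $u$ in the finite set $I=\{0,\ldots,d\}^N$. Let $\nu_u$ be the number of variables having the vector $u$. If $c\in\C^N$ is the vector of coefficients, then
\begin{equation}\label{types}
\cL(f^m)=\sum_{k_1+\cdots+k_N=m}\frac{m!}{k_1!\cdots k_N!}\,c^k\,w_k(\nu)\,,\qquad w_k(\nu)=\prod_{u\in I}(u\cdot k)!^{\,\nu_u}\,.
\end{equation}
Let $\Sigma_M$ be the set of $\nu\in\Z^I$ for which the sums (\ref{types}) with $1\le m\le M$ have a common zero $c\ne0$. By elimination theory, $\Sigma_M$ is the inverse image of a Zariski closed subset $Z$ of a torus under the homomorphism $\nu\mapsto(w_k(\nu))_k$.

By Laurent's theorem (\cite{La}), the points of a finitely generated subgroup of a complex torus which lie on $Z$ lie on finitely many cosets of algebraic subgroups contained in $Z$. Since the $w_k(\nu)$ are positive, taking logarithms shows that the inverse image of such a coset, if nonempty, is the intersection of $\Z^I$ with a real affine subspace. So $\Sigma_M$ is closed in the Noetherian topology induced on $\Z^I$ by the Zariski topology. The chain $\Sigma_1\supset\Sigma_2\supset\cdots$ is therefore constant from some $M_0$ on. For $\nu\in\Sigma_{M_0}$ any finitely many of the sums (\ref{types}) have a common zero $c\ne0$, and hence all of them do.
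\end{proof}

\section{Ratios of factorials}\label{ratios}

Some condition on proportional points is necessary in Theorem \ref{interp}. For example, Legendre's formula gives $v_p((pn)!/n!)=n$ for every prime $p$. So if $k,2k,3k\in K$, every $W\in\Gamma_K$ satisfies
$$v_2\big(W(2k)/W(k)\big)=v_3\big(W(3k)/W(k)\big)\,.$$
The content of the theorem is that such local conditions, at finitely many primes, are the only obstacle. We deduce it from the following statement.

\begin{propo}\label{simult}
Let $\ell_j(n)=a_jn+b_j$, $1\le j\le r$, be distinct linear forms, where for each $j$ the numbers $a_j,b_j$ are coprime positive integers. Put $\ell(n)=(\ell_1(n),\ldots,\ell_r(n))\in\Q_+^r$, and let $H$ be the subgroup of $\Q_+^r$ generated by the quotients $\ell(n)/\ell(n')$ with $n,n'\ge1$. Then there is an integer $e\ge1$ such that $H$ contains every $(z_1,\ldots,z_r)\in\Q_+^r$ with $z_j\equiv1\bmod a_j^e$ for all $j$.
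\end{propo}

It is important for us that no condition is imposed on $z_j$ when $a_j=1$.

\begin{proof}[Proof of Theorem \ref{interp}]
For $k=(a,b)\in K$ put $|k|=a+b$ and $x_k=Da/|k|\in\N$. Two points $k,k'$ are proportional if and only if $x_k=x_{k'}$. Let
$$J_k=\{x_k+i/|k|\ \mid\ 1\le i\le|k|\}\,,\qquad J=\bigcup_{k\in K}J_k\,.$$
For $x\in J$ let $d_x$ be the denominator of $x$, which divides $D$. We apply Proposition \ref{simult} to the forms $\ell_x(n)=d_x(n+x)$, $x\in J$, and obtain a group $H\subset\Q_+^J$ and an integer $e$.

Define a homomorphism $\Phi:\Q_+^J\to\Q_+^K$ by $\Phi(z)(k)=\prod_{x\in J_k}z_x$. The generator of $\Gamma_K$ with $(u,v)=(n+D,n)$ is the function $k\mapsto(|k|(n+x_k))!$. Dividing the generator for $n+1$ by the generator for $n$, we find that $\Gamma_K$ contains
$$w_n(k)=|k|^{|k|}\prod_{x\in J_k}(n+x)\,.$$
Since $w_n/w_{n'}=\Phi(\ell(n)/\ell(n'))$, we have $\Phi(H)\subset\Gamma_K$. So it suffices to write a given $W$ as $\Phi(z)$, with $z_x\equiv1\bmod D^e$ for all $x\in J$ which are not integers.

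As $J_k\subset(x_k,x_k+1]$, the sets $J_k$ and $J_{k'}$ are disjoint unless $k$ and $k'$ are proportional. We may therefore treat one class $k_1,\ldots,k_t$ of proportional points at a time. Order it so that $|k_1|<\cdots<|k_t|$, and put
$$\xi_1=x_{k_1}+1\,,\qquad \xi_i=x_{k_1}+1/|k_i|\quad(2\le i\le t)\,.$$
The integer $\xi_1$ lies in every $J_{k_i}$. For $i\ge2$, the point $\xi_i$ lies in $J_{k_i}$ but in no $J_{k_j}$ with $j<i$. Put $z_x=1$ for all other $x$ in these sets, and put $z_{\xi_1}=W(k_1)$. The equations $\Phi(z)(k_i)=W(k_i)$ then determine $z_{\xi_2},\ldots,z_{\xi_t}$ one after another: $z_{\xi_i}$ is $W(k_i)/W(k_1)$ divided by some of the $z_{\xi_j}$ with $2\le j<i$. By induction each of them is $\equiv1\bmod D^e$.
\end{proof}

\section{Simultaneous products of linear forms}\label{forms}

It remains to prove Proposition \ref{simult}, whose notation we keep. Simultaneous product representations, and their study by means of additive functions and characters of $\Q_+$, go back to K\'atai and Elliott; see \cite{El}, \cite{Ka}, and for two linear forms \cite{EK}. We know of no published reference for the statement we need, so we derive it from two theorems of Ter\"av\"ainen. These rest on the work of Matom\"aki--Radziwi\l\l\ and of Tao. The first is quoted with $\omega(x)=\log x$ in the notation of its source.

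\begin{theo}[\cite{T1}, Theorem 1.4]\label{binary}
Let $h\ne0$ be an integer, let $\varepsilon>0$ be small, and let $x\ge x_0(\varepsilon,h)$. Let $g_1,g_2$ be multiplicative functions with values in $[-1,1]$, and put $\mu_i=\frac1x\sum_{x\le n\le2x}g_i(n)$. Assume that
\begin{equation}\label{uniform}
\Big|\frac1x\sum_{\substack{x\le n\le2x\\ n\equiv a\bmod q}}g_1(n)-\frac{\mu_1}{q}\Big|\le\frac\varepsilon q\qquad\text{for }1\le a\le q\le\varepsilon^{-1}.
\end{equation}
Then
$$\frac1{\log\log x}\sum_{x/\log x\le n\le x}\frac{g_1(n)g_2(n+h)}{n}$$
differs from $\mu_1\mu_2$ by an amount which tends to $0$ with $\varepsilon$, uniformly in $x$, $g_1$ and $g_2$.
\end{theo}

\begin{theo}[\cite{T2}, Theorem 2.6]\label{ninetynine}
Let $g_1,\ldots,g_r$ be multiplicative functions with values in the roots of unity of some fixed order. Assume that $\sum_p(1-\operatorname{Re}g_1(p)\overline{\chi(p)})/p=\infty$ for every Dirichlet character $\chi$. Then
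$$\limsup_{x\to\infty}\Big|\frac1x\sum_{n\le x}g_1(\ell_1(n))\cdots g_r(\ell_r(n))\Big|<1\,.$$
\end{theo}

The first theorem will show that $\Q_+^r/H$ is finitely generated, and the second will identify its characters of finite order. Both steps use a simple sieve.

\begin{lemma}\label{sieve}
Let $Q\ge1$, and let $E$ be a set of primes not dividing $Q$ with $\sum_{p\in E}1/p<1/r$. Then each residue class modulo $Q$ contains an integer $n\ge1$ such that no $\ell_j(n)$ has a prime factor in $E$.
\end{lemma}

\begin{proof}
The class contains $x/Q+O(1)$ positive integers $n\le x$. The number of these which fail is at most
$$\sum_{j=1}^r\ \sum_{p\in E,\ p\le\ell_j(x)}\Big(\frac{x}{Qp}+1\Big)\le\frac{rx}{Q}\sum_{p\in E}\frac1p+O\Big(\frac x{\log x}\Big)\,,$$
which is smaller for large $x$.
\end{proof}

\begin{lemma}\label{fingen}
The group $\Q_+^r/H$ is finitely generated.
\end{lemma}

\begin{proof}
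Let $Y$ be large. Let $A$, written additively, be the quotient of $\Q_+^r/H$ by the subgroup generated by the primes $p\le Y$ in each of the $r$ coordinates. We will show that $A=0$. Let $\varphi_j:\Q_+\to A$ be the homomorphism given by the $j$-th coordinate. We may assume that $Y$ exceeds all the numbers $\ell_j(1)$ and $|a_ib_j-a_jb_i|$. Then $\ell(1)$ maps to $0$, so
\begin{equation}\label{additive}
\sum_{j=1}^r\varphi_j(\ell_j(n))=0\qquad\text{for all }n\ge1\,.
\end{equation}
Let $E_j$ be the set of primes $p$ with $\varphi_j(p)\ne0$, let $E=\bigcup_jE_j$, and put $\sigma(x)=\sum_{p\in E,\,p\le x}1/p$. All primes in $E$ exceed $Y$. We must show that $E$ is empty.

Fix a small $\eta$ with $0<\eta<1/r$. Below, implied constants depend only on the forms $\ell_j$, and $o(1)$ denotes a quantity which tends to $0$ as $Y\to\infty$. We first claim that
\begin{equation}\label{sparse}
\sum_{p\in E}\frac1p\le\eta\,.
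\end{equation}
Suppose not, and let $x$ be least with $\sigma(x)>\eta$. Then $x>Y$ and $\sigma(x)=\eta+o(1)$. By Mertens' theorem, $\sigma(x')=\eta+o(1)$ for $x/\log x\le x'\le x\log x$. Write
$$\Av\,\theta(n)=\frac1{\log\log x}\sum_{x/\log x\le n\le x}\frac{\theta(n)}n\,.$$

Let $g(n)=0$ if $n$ has a prime factor in $E$, and $g(n)=1$ otherwise. This function is multiplicative, and we check (\ref{uniform}) for it. Let $\mathcal D$ be the set of squarefree integers $d\le2x$ all of whose prime factors lie in $E$. Chebyshev's estimate gives
$$\sum_{d\in\mathcal D}\log d\le\sum_{d'\in\mathcal D}\ \sum_{p\le2x/d'}\log p\ll x\sum_{d'\in\mathcal D}\frac1{d'}\le x\exp(\sigma(2x))\ll x\,,$$
so $\mathcal D$ has $O(x/\log x)$ elements. For $n\le2x$ we have $g(n)=\sum_{d\in\mathcal D,\,d\mid n}\mu(d)$, with $\mu$ the M\"obius function. Every $q\le Y$ is prime to every $d\in\mathcal D$, so for such $q$
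$$\frac1x\sum_{\substack{x\le n\le2x\\ n\equiv a\bmod q}}g(n)=\frac1q\sum_{d\in\mathcal D}\frac{\mu(d)}d+O\Big(\frac1{\log x}\Big)\,.$$
Thus for any fixed $\varepsilon$ condition (\ref{uniform}) holds once $Y$ is large.

The mean $\mu_1$ of $g$ on $[x,2x]$ satisfies $|1-\mu_1|\le2\sigma(2x)+o(1)$. Apply Theorem \ref{binary} to the pairs $(g,g)$ and $(g,1)$, and note that $\Av\,g(n+h)=\Av\,g(n)+o(1)$. For each fixed $h\ne0$ we get
$$\Av\,(1-g(n))(1-g(n+h))=(1-\mu_1)^2+o(1)\le4\eta^2+o(1)\,.$$
Let $i\ne j$. If both $\ell_i(n)$ and $\ell_j(n)$ have a prime factor in $E$, then so do $n'=a_j\ell_i(n)$ and $n'+h=a_i\ell_j(n)$, where $h=a_ib_j-a_jb_i\ne0$. The map $n\mapsto n'$ is injective and $n\le n'\ll n$. The values $n'>x$ contribute $o(1)$, so
\begin{equation}\label{upper}
\Av\,\big(1-g(\ell_i(n))\big)\big(1-g(\ell_j(n))\big)\ll\eta^2+o(1)\,.
\end{equation}

On the other hand, choose $j$ such that the set $E'$ of primes $p\le x/\log x$ in $E_j$ has $\sum_{p\in E'}1/p\ge\eta/r-o(1)$. Let $\theta(n)=1$ if $\ell_j(n)$ has exactly one prime factor in $E_j$, counted with multiplicity, and $\theta(n)=0$ otherwise. Then
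$$\theta(n)\ge\sum_{p\in E'}1_{p\mid\ell_j(n)}-\sum_{p,p'\in E}1_{pp'\mid\ell_j(n)}\,,$$
where $p=p'$ is allowed. For $p\in E'$ the condition $p\mid\ell_j(n)$ defines one residue class modulo $p$, so
$$\Av\,1_{p\mid\ell_j(n)}=\frac1p+O\Big(\frac{\log x}{x\log\log x}\Big)\,,$$
and these errors add up to $o(1)$. For any $d$ we have $\Av\,1_{d\mid\ell_j(n)}\ll1/d$. Indeed, if $\ell_j(n)=dt$ then $1/n\ll1/(dt)$, and $t$ lies in an interval whose endpoints have ratio $O(\log x)$. Only primes $p,p'\le\ell_j(x)$ matter, so we obtain
\begin{equation}\label{lower}
\Av\,\theta(n)\ge\eta/r-O(\eta^2)-o(1)\,.
\end{equation}
If $\theta(n)=1$, then $\varphi_j(\ell_j(n))\ne0$. By (\ref{additive}), some $\ell_i(n)$ with $i\ne j$ then has a prime factor in $E$. So (\ref{upper}) and (\ref{lower}) give $\eta\ll\eta^2+o(1)$. This is false if $\eta$ was chosen small enough and then $Y$ large enough. The claim (\ref{sparse}) follows.

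Now suppose that $p\in E_j$ for some $j$. As $p>Y$, there is a residue class modulo $p^2$ on which $p$ divides $\ell_j(n)$ exactly once and divides no other $\ell_i(n)$. By (\ref{sparse}) and Lemma \ref{sieve}, this class contains an $n$ for which no $\ell_i(n)$ has a prime factor in $E-\{p\}$. For this $n$ the left side of (\ref{additive}) is $\varphi_j(p)\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{characters}
Let $\psi_1,\ldots,\psi_r:\Q_+\to\C^*$ be characters of finite order such that $\prod_j\psi_j(\ell_j(n))$ is the same for all $n\ge1$. Then there is an integer $e\ge1$ such that $\psi_j(z)=1$ whenever $z\in\Q_+$ and $z\equiv1\bmod a_j^e$.
\end{lemma}

\begin{proof}
By Theorem \ref{ninetynine}, applied with each $\psi_j$ in turn as $g_1$, there are Dirichlet characters $\chi_j$ with $\sum_p(1-\operatorname{Re}\psi_j(p)\overline{\chi_j(p)})/p<\infty$. Let $E$ be the set of primes $p$ with $\psi_j(p)\ne\chi_j(p)$ for some $j$. All our characters take finitely many values, so $\sum_{p\in E}1/p<\infty$. Let $e\ge1$ be at least as large as every exponent in the prime factorizations of the moduli of the $\chi_j$.

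Fix $j$ and $z\equiv1\bmod a_j^e$. Choose a finite set $S$ of primes which contains those occurring in $z$, in $a_j$ and in the moduli of all the $\chi_i$, and which is so large that $\sum_{p\in E-S}1/p<1/r$. Put $\Z_S=\prod_{p\in S}\Z_p$ and $\Q_S=\prod_{p\in S}\Q_p$. Each element of $\Q_S^*$ is uniquely a product $wu$, where $w\in\Q_+$ involves only primes in $S$ and $u\in\Z_S^*$. Define
$$\Psi_i(wu)=\psi_i(w)\chi_i(u)\,.$$
This is a locally constant character of $\Q_S^*$. It agrees with $\psi_i$ on the positive rationals which involve no prime of $E-S$.

By Lemma \ref{sieve}, the integers $n\ge1$ for which no $\ell_i(n)$ involves a prime of $E-S$ are dense in $\Z_S$. Hence $\prod_i\Psi_i(\ell_i(t))$ is constant on the set of $t\in\Z_S$ for which all $\ell_i(t)$ lie in $\Q_S^*$.

Let $p\in S$ be a prime not dividing $a_j$. Let the $p$-component of $t$ vary in a small punctured neighborhood of $-b_j/a_j\in\Z_p$, and keep the other components equal to $1$. The factors with $i\ne j$ stay constant, because the forms have distinct roots. So the restriction of $\Psi_j$ to the factor $\Q_p^*$ is constant on a punctured neighborhood of $0$. Being a character, it is trivial.

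It follows that $\psi_j(z)=\Psi_j(z)=\Psi_j(u)$, where $u\in\Z_S^*$ has component $z$ at the primes dividing $a_j$ and component $1$ at the others. By the choice of $e$, we have $u\equiv1$ modulo the modulus of $\chi_j$. Thus $\Psi_j(u)=\chi_j(u)=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{simult}]
Let $G$ be the group of all $z\in\Q_+^r$ such that, for each $j$, the numerator and denominator of $z_j$ are prime to $a_j$. It is a direct factor of $\Q_+^r$, and it contains $H$ because $a_j$ and $b_j$ are coprime. By Lemma \ref{fingen}, the group $G/H$ is finitely generated.

A character of finite order of $G/H$ extends to a character $(\psi_1,\ldots,\psi_r)$ of finite order of $\Q_+^r$ which is trivial on $H$. By Lemma \ref{characters}, its restriction to $G$ factors through $\prod_j(\Z/a_j^e\Z)^*$ for some $e$. In particular the order of the given character has no prime factor larger than $\max_ja_j$. An infinite finitely generated abelian group has characters of every prime order, so $G/H$ is finite.

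We can therefore choose one $e$ which serves for all characters of $G/H$. If $z_j\equiv1\bmod a_j^e$ for all $j$, then $z$ lies in $G$ and is killed by all these characters. Hence $z\in H$.
\end{proof}

\end{document}
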